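\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title{Combinatorial 4-Manifolds from Marked Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Witte showed that every closed oriented PL 4-manifold is a component
  of the partial unfolding of a triangulated 4-sphere, the projection
  being a simple 4-fold branched cover. We give a short proof. Like
  the earlier proofs, it starts from Piergallini's branched cover. We
  mark one unbranched point above each vertex of the base, and
  subdivide edges until no two marked points are adjacent. The cover,
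  together with one extra sheet, is then the partial unfolding.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The purpose of this note is a short proof of the main theorem of
Witte~\cite[Theorem~3.11]{witte:4mf}, which represents closed oriented
PL 4-manifolds as partial unfoldings of triangulated 4-spheres.

The representation of closed oriented manifolds as branched covers of
spheres goes back to Alexander~\cite{alexander}. Three sheets and a
link as branching set suffice in dimension three, by
Hilden~\cite{hilden} and Montesinos~\cite{montesinos}. Four sheets and
a surface with finitely many singular points suffice in dimension
four, by Piergallini~\cite{piergallini}. Izmestiev~\&
Joswig~\cite{ij} introduced the partial unfolding, a branched cover
determined by a triangulation of the base alone, and showed that it
yields all closed oriented 3-manifolds. Another proof of this is due to
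Hilden, Montesinos, Tejada~\& Toro~\cite{hmtt}.

We know of two proofs in dimension four, both by Witte. The one
in~\cite{witte:4mf} retraces Piergallini's construction, triangulating
its ribbons, cusps and nodes and gluing the parts. The one
in~\cite[Section~2]{witte:sbc} is shorter and closest to ours. It takes
the branched cover as given and follows a shelling of the base. It
distinguishes three ways in which a facet can be attached, and uses
three auxiliary lemmas to keep the group of projectivities in step with
the monodromy of the cover.

Two ideas below are borrowed. Coloring vertices by locally unbranched
sheets and subdividing the conflicting edges is the idea
of~\cite{witte:sbc}. Subdividing in rounds, one for each color, is how
Witte extends ordinary colorings~\cite[Lemma~2.6]{witte:4mf}; for other
extension theorems of this kind see Izmestiev~\cite{izmestiev} and
Izmestiev, Klee~\& Novik~\cite[Theorem~3.1]{ikn}. The simplification
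comes from recording a color as a \emph{point of the covering space}.
Colors then never have to be transported along paths, and the partial
unfolding is recognized by a condition on single edges. Hence no
shelling, no odd subcomplex and no comparison of monodromy
homomorphisms is needed.

Apart from elementary PL topology, the proof quotes only Piergallini's
theorem. That theorem is the topological input of both earlier proofs
as well, and it says nothing about triangulations or unfoldings. No
result of~\cite{ij,witte:4mf,witte:sbc} is used.

\subsubsection*{Outline of the paper.}
The rest of this section fixes terminology.
Section~\ref{sec:markings} shows that a cover with a proper marking is
a partial unfolding, and that a proper marking can be reached by
subdividing edges if there are enough unbranched sheets.
Section~\ref{sec:4mf} counts these sheets for Piergallini's cover and
so obtains Theorem~\ref{thm:main}.

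\subsection{Basic definitions.}

Simplicial complexes are finite, faces are closed geometric simplices,
and ``interior'' means relative interior. A \emph{combinatorial
  $d$-sphere} is a complex PL-homeomorphic to the boundary of the
$(d+1)$-simplex. A closed \emph{combinatorial $d$-manifold} is a
complex whose vertex links are combinatorial $(d-1)$-spheres; it need
not be connected. Its $d$-faces are \emph{facets}, its $(d-1)$-faces
are \emph{ridges}, and two facets sharing a ridge are \emph{neighbors}.
Any two facets containing a face~$g$ are joined by a chain of
successive neighbors containing~$g$, since the link of~$g$ is a sphere.
Thus the manifold is recovered from the disjoint union of its facets by
gluing neighbors along their common ridges. For these facts
see~\cite{rs}.

\subsection{Branched covers and regular points.}

An \emph{$n$-fold branched cover} is a non-degenerate PL map
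$r:X\to Y$ of closed PL $d$-manifolds which is an $n$-fold covering
over the complement of a subpolyhedron of codimension at least two. The
smallest such subpolyhedron is the \emph{branching set}. The cover is
\emph{simple} if a meridian at any locally flat point of the branching
set exchanges two sheets and fixes the others. Over a neighborhood of
such a point, $r$ consists of one copy of $(z,t)\mapsto(z^2,t)$ on
$\mathbb{C}\times\mathbb{R}^{d-2}$ and $n-2$ homeomorphisms.

Call a point of~$X$ \emph{regular} if $r$ is a local homeomorphism
there. Suppose now that $r:X\to K$ is a \emph{simplicial} branched
cover, that is, $X$ and~$K$ are combinatorial manifolds and $r$ is
simplicial. A \emph{lift} of a face $f\in K$ is a face of~$X$ mapped
onto~$f$. It is \emph{regular} if all its interior points are. The
preimages of an interior point of~$f$ lie in the interiors of the lifts
of~$f$, one in each. Copying a subdivision~$K'$ of~$K$ to all lifts
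gives a subdivision~$X'$ of~$X$, and the same map~$r$ is a simplicial
branched cover $X'\to K'$. In particular the regular points do not
change.

\begin{lem}\label{lem:regular}
  Let $x$ be a regular point and $f\in K$ a face containing~$r(x)$.
  Then exactly one lift of~$f$ contains~$x$, and this lift is regular.
\end{lem}

\begin{proof}
  An interior point of~$f$ close to~$r(x)$ has exactly one preimage
  near~$x$. It also has one such preimage for each lift of~$f$
  containing~$x$. So there is exactly one such lift~$g$. Regular points
  form an open set, hence some interior point of~$g$ is regular. Near
  every interior point of~$g$ the map~$r$ has the same form, namely an
  identity map times the cone on
  $\operatorname{lk}(g)\to\operatorname{lk}(f)$. Hence all of these
  points are regular.
\end{proof}

Every ridge and every facet has interior points outside the branching
set, and so has $n$ lifts, all regular. If $\rho$ is a ridge of the
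facet~$\s$, then by Lemma~\ref{lem:regular} inclusion is a bijection
between the lifts of~$\rho$ and the lifts of~$\s$.

\subsection{The partial unfolding.}

We recall the definition from~\cite{ij}. For neighbors $\s$ and~$\tau$
in a combinatorial $d$-manifold~$K$, the \emph{perspectivity}
$\langle\s,\tau\rangle$ is the bijection from the vertices of~$\s$ to
those of~$\tau$ which fixes each vertex of $\s\cap\tau$. Take a
copy~$(\s,v)$ of~$\s$ for each facet~$\s$ and each vertex~$v$ of~$\s$.
For neighbors $\s$ and~$\tau$, glue $(\s,v)$ to $(\tau,w)$ along
$\s\cap\tau$ whenever $w=\langle\s,\tau\rangle(v)$. The result is the
\emph{partial unfolding}~$\widehat K$. Forgetting the labels defines
the \emph{projection} $p:\widehat K\to K$.

\section{Markings of Branched Covers}
\label{sec:markings}

\noindent
In this section $r:X\to K$ is a $(d+1)$-fold simplicial branched cover
of closed combinatorial $d$-manifolds.

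A \emph{marking} of a subdivision~$K'$ of~$K$ (possibly $K'=K$) assigns
to each vertex~$v$ of~$K'$ a regular point $\tilde v\in r^{-1}(v)$. An
edge~$vw$ of~$K'$ is \emph{conflicting} if one of its lifts joins
$\tilde v$ to~$\tilde w$. The marking is \emph{proper} if no edge is
conflicting. For example, if $X$ consists of $d+1$ disjoint copies
of~$K$, then a proper marking is a proper vertex coloring with $d+1$
colors.

Over a single face every marking is a coloring. Let $f$ be a face
of~$K$ and $v\in f$ a vertex of~$K'$. By Lemma~\ref{lem:regular} a
unique lift~$f_v$ of~$f$ contains~$\tilde v$, and $f_v$ is regular. For
an edge $vw$ of~$K'$ inside~$f$ we have
\begin{equation}\label{equ:conflict}
  \text{$vw$ is conflicting}\quad\Longleftrightarrow\quad f_v=f_w.
\end{equation}
Indeed, by Lemma~\ref{lem:regular} applied to~$K'$, the only lift
of~$vw$ containing~$\tilde v$ is its copy in~$f_v$. This copy ends
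at~$\tilde w$ if and only if $\tilde w\in f_v$.

\subsection{Recognizing the partial unfolding.}

\begin{prop}\label{prop:recognize}
  If $K$ has a proper marking, then $\widehat K$ is a simplicial
  complex, and there is an isomorphism $\Phi:\widehat K\to X$ with
  $r\circ\Phi=p$.
\end{prop}

\begin{proof}
  A facet~$\s$ has $d+1$ vertices and $d+1$ lifts, and $v\mapsto\s_v$
  is injective by~\eqref{equ:conflict}. Hence $(\s,v)\mapsto\s_v$
  identifies the labeled facets with the facets of~$X$, compatibly with
  the maps to~$K$. It remains to compare the gluings.

  Let $\s$ and~$\tau$ be neighbors with common ridge~$\rho$. Sharing a
  lift of~$\rho$ is a bijection between the lifts of~$\s$ and those
  of~$\tau$. For each of the $d$ vertices~$v$ of~$\rho$ it matches
  $\s_v$ with~$\tau_v$, because both contain~$\rho_v$. It must
  therefore also match the one remaining lift of~$\s$ with the one
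  remaining lift of~$\tau$. So $\s_v$ and~$\tau_w$ share a lift
  of~$\rho$ exactly if $w=\langle\s,\tau\rangle(v)$. As every ridge
  of~$X$ is a lift of a ridge of~$K$, the gluings that
  define~$\widehat K$ are precisely the gluings of the facets of~$X$
  along their common ridges. These produce~$X$.
\end{proof}

\subsection{Removing conflicts.}

\begin{prop}\label{prop:subdivide}
  Suppose that for $0\le k\le d$ each $k$-face of~$K$ has at least
  $k+1$ regular lifts. Then finitely many stellar subdivisions of edges
  turn~$K$ into a complex with a proper marking.
\end{prop}

\begin{proof}
  Start with $K'=K$ and any marking; one exists by the case $k=0$. We
  go through the faces of the original complex~$K$ in order of
  increasing dimension, and modify~$K'$ so that the faces already
  treated contain no conflicting edge.

  Let $f$ be the next face and $k\ge1$ its dimension. Call the regular
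  lifts of~$f$ \emph{colors}, and give each vertex $v\in f$ of~$K'$ the
  color~$f_v$. Call the $k$-faces of~$K'$ inside~$f$ \emph{pieces}. A
  piece is \emph{bad} if it has a conflicting edge, that is,
  by~\eqref{equ:conflict}, two vertices of the same color. For each
  color~$c$ in turn, carry out the following round.
  \begin{quote}
    While some bad piece has no vertex of color~$c$, stellarly
    subdivide~$K'$ at a conflicting edge of that piece. Above the new
    vertex~$u$, mark the point that lies in~$c$.
  \end{quote}
  The boundary of~$f$ contains no conflicting edge, so $u$ is interior
  to~$f$. Hence the new marked point is regular, $u$ has color~$c$, and
  nothing changes in the faces treated before.

  Each piece containing the subdivided edge is cut into two halves. A
  half arises by replacing one end of the edge by~$u$, and the two ends
  have the same color. Therefore \emph{each half has all the colors of
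    the old piece, and the color~$c$.} So every step lowers the number
  of pieces without the color~$c$, and the round ends. At that moment
  every bad piece has the color~$c$. This remains true in the later
  rounds, since only bad pieces are cut and halves inherit their
  colors.

  After the last round a bad piece would have all of the at least $k+1$
  colors on its $k+1$ vertices, and one of them twice. This is
  impossible. Every edge of~$K'$ in~$f$ belongs to a piece, so $f$ now
  contains no conflicting edge.
\end{proof}

\begin{rem}
  The hypothesis cannot be weakened. Suppose that $r$ is the projection
  of the partial unfolding of a subdivision~$K'$. Perspectivities
  between facets containing a vertex~$v$ fix~$v$. So the facets
  $(\s,v)$ form a copy of the star of~$v$, whose center~$\tilde v$ is
  regular and lies in no other facet. This defines a proper marking.
  By~\eqref{equ:conflict}, the vertices of any piece of a $k$-face~$f$
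  then give $k+1$ distinct regular lifts of~$f$. The same count appears
  in~\cite[Section~2]{witte:sbc}, in terms of trivial orbits of local
  monodromy groups.
\end{rem}

\section{Combinatorial 4-Manifolds}
\label{sec:4mf}

\noindent
From now on $M$ is a closed, connected, oriented PL 4-manifold, and
$\Sph^4$ is the boundary of the 5-simplex.

\subsection{The topological cover.}

A \emph{cusp} of a PL surface in~$\Sph^4$ is a point at which the
surface is the cone over a trefoil, and a \emph{node} is a point at
which it is the cone over a Hopf link.

\begin{thm}[Piergallini~\cite{piergallini}]\label{thm:piergallini}
  There is a simple $4$-fold branched cover $q:M\to\Sph^4$ whose
  branching set~$F$ is a PL surface, locally flat except for finitely
  many cusps and nodes.
\end{thm}

Theorem~B of~\cite{piergallini} even avoids the cusps. The type of the
singular points plays no role below.

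\subsection{The cover as a partial unfolding.}

\begin{thm}\label{thm:main}
  There is a combinatorial $4$-sphere~$S$ whose partial
  unfolding~$\widehat S$ has two components: a copy of~$S$, and a
  combinatorial $4$-manifold PL-homeomorphic to~$M$. On the latter, the
  projection to~$S$ is a simple $4$-fold branched cover, and its
  branching set is a PL surface whose only singularities are finitely
  many cusps and nodes.
\end{thm}

\begin{proof}
  Take $q$ and~$F$ from Theorem~\ref{thm:piergallini}. Since $q$ is PL,
  there are PL triangulations $L$ of~$M$ and $K$ of~$\Sph^4$ for which
  $q$ is simplicial~\cite[Theorem~2.14]{rs}. Adding a disjoint copy
  of~$K$ gives the 5-fold simplicial branched cover
  \[
  r=q\sqcup\operatorname{id}:\;L\sqcup K\longrightarrow K.
  \]
  Let $f$ be a $k$-face of~$K$. By Lemma~\ref{lem:regular}, its regular
  lifts correspond to the regular preimages of any one interior point
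  of~$f$.
  \begin{itemize}
  \item If $k=0$, the added copy of~$K$ provides a regular lift.
  \item If $k=1$ or $k=2$, choose an interior point that is neither a
    cusp nor a node. Since $q$ is simple, this point has at least two
    regular preimages in~$L$. It has a third in the added copy.
  \item If $k=3$ or $k=4$, choose an interior point outside~$F$. It has
    five regular preimages.
  \end{itemize}
  In each case there are at least $k+1$ regular lifts.
  Proposition~\ref{prop:subdivide} yields a subdivision~$S$ of~$K$ with
  a proper marking. Let $L'$ be the induced subdivision of~$L$. By
  Proposition~\ref{prop:recognize}, $\widehat S$ is isomorphic to
  $L'\sqcup S$, and the projection becomes $q\sqcup\operatorname{id}$.
  Finally, $S$ and~$L'$ are PL triangulations of $\Sph^4$ and~$M$, so
  $S$ is a combinatorial 4-sphere and $L'$ is a combinatorial
  4-manifold PL-homeomorphic to~$M$.
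\end{proof}

\begin{rem}
  In~\cite{witte:4mf} the base~$S$ is only shown to be a combinatorial
  manifold homeomorphic to~$\Sph^4$, while in~\cite{witte:sbc} it is
  the boundary of a polytope. The stronger conclusion holds here too.
  By Adiprasito~\& Izmestiev~\cite[Theorem~1]{ai}, every combinatorial
  sphere has an iterated barycentric subdivision that is polytopal.
  Replace~$K$ by such a subdivision at the start of the proof. Stellar
  subdivisions preserve polytopality~\cite{es}, so $S$ is polytopal.
\end{rem}

\end{document}
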